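\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{{\sf w}}
\newcommand{\pd}{\partial}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{{\bf M}}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The Classification of 3-dimensional Calabi-Yau Algebras with Two Generators}
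\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Ueyama classified the superpotentials of degree 4 in two variables whose Jacobian algebras are 3-dimensional Calabi-Yau. We classify such superpotentials in every degree $m\geq 3$, over an algebraically closed field of any characteristic. The Jacobian algebra of a nonzero superpotential $\w$ in two variables is Calabi-Yau if and only if it is a domain. It fails to be so exactly when, in some basis, $\w=x^m+y^m$ or no word of $\w$ contains $y^2$. The same holds for twisted superpotentials and AS-regularity. The proof gives a criterion for regularity in any number of variables, and it embeds the algebras in division algebras. We also show that two variables is the limit: in three variables a Calabi-Yau algebra can have zero divisors, and in four the Calabi-Yau superpotentials need not form a constructible set.
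\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. Connected graded algebras are generated in degree 1, and AS-regularity includes no noetherian or growth condition. A 3-dimensional Calabi-Yau algebra of this kind is the Jacobian algebra $J(\w)$ of a superpotential $\w\in V^{\otimes m}$ (\cite{B}), and a 3-dimensional AS-regular algebra is the algebra $\cD(\w)$ of a twisted superpotential (\cite{BM}, \cite{DV}). Berger and Solotar \cite{BS} record as an open problem the question of which $\w$ occur. The known general criteria ask for the exactness of a complex (\cite{BSW}), or for Koszulity together with a prescribed Hilbert series (\cite{BS}), so they involve all degrees of the algebra.

Explicit answers are known in the two noetherian cases $(\dim V,m)=(3,3)$ and $(2,4)$. There, Artin, Tate and Van den Bergh gave a geometric criterion for regularity and proved that the regular algebras are domains (\cite{ATV}, \cite{ATV2}). The Calabi-Yau superpotentials were then classified in characteristic 0 by Mori and Smith \cite{MS} for $(3,3)$ and by Mori and Ueyama \cite{MU} for $(2,4)$. In the latter case exactly five algebras fail to be Calabi-Yau, and none of them is a domain. Iyudu and Shkarin \cite{IS} extended both classifications to twisted superpotentials in characteristic other than 2 and 3. In the remaining cases the algebras have exponential growth, and the results known to us concern generic superpotentials or special families, such as exterior 3-forms (\cite{B}, \cite{BS}, \cite{DT}). This paper solves the problem for $\dim V=2$ and all $m$.

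The paper is arranged as follows. Section 2 fixes notation and recalls the tools we need.

Section 3 treats any number $n$ of variables. We extend the nondegeneracy condition of \cite{ATV} to points with coordinates in a division algebra. We show that it is equivalent to an inequality for finite dimensional modules, and that it forces $\cD(\w)$ to be AS-regular and to embed in a division algebra (Theorem \ref{thm.crit}).

Section 4 contains the main result, Theorem \ref{thm.main}. For a nonzero twisted superpotential $\w$ of degree $m\geq 3$ in two variables, it gives the following.
\begin{enumerate}
\item $\cD(\w)$ is 3-dimensional AS-regular unless, in some basis $x,y$, either $\w=x^m+y^m$ or no word of $\w$ contains $y^2$. In these two cases it is not AS-regular of dimension 3.
\item $\cD(\w)$ is 3-dimensional AS-regular if and only if it is a domain, and it then embeds in a division algebra.
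\item For superpotentials the same statements hold with ``Calabi-Yau'' in place of ``AS-regular''. The Calabi-Yau superpotentials form a Zariski open set, and membership is decided by linear algebra (Corollary \ref{cor.open}).
\end{enumerate}
For $m=4$ the exceptions in (1) are the five algebras of \cite{MU}.

One might hope for (2) and (3) in any number of variables. Section 5 disproves this. For every $n\geq 3$ there is a 3-dimensional Calabi-Yau algebra on $n$ generators with zero divisors. For every $n\geq 4$ there is a degree in which the Calabi-Yau superpotentials do not form a constructible set, so that no finite list of polynomial equations and inequations describes them (Theorem \ref{thm.neg}). We do not know whether they always form a constructible set when $n=3$.

\section{Preliminaries}

We write $|U|$ for the dimension of a vector space $U$ over $k$. Modules are graded, and are right modules unless stated otherwise. The Hilbert series of $X$ is $h_X(t)$.

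\subsection{Superpotentials}

Let $V$ have basis $x_1,\dots,x_n$ with $n\geq 2$, let $F=T(V)$, and let $m=N+1\geq 3$. A homogeneous element of $F$ of positive degree is \emph{irreducible} if it is nonzero and is not a product of two elements of positive degree. For $p\in V^*$, we denote by $\pd_pf$ and $f\pd_p$ the contractions of $p$ with the first and the last tensor factor of $f$. For the dual basis we write $\pd_i$ (or $\pd_x,\pd_y$). Let $\phi(v_1\cdots v_m)=v_mv_1\cdots v_{m-1}$.

\begin{definition}
An element $\w\in V^{\otimes m}$ is a \emph{twisted superpotential} if $(\sigma\otimes\id^{\otimes N})\phi(\w)=\w$ for some $\sigma\in\GL(V)$. It is a \emph{superpotential} if $\phi(\w)=\w$.
\end{definition}

A twisted superpotential satisfies $\sigma^{\otimes m}(\w)=\w$ and
\begin{equation}\label{eq.cyc}
\pd_p\w=\w\pd_{p\sigma}\qquad (p\in V^*).
\end{equation}
Hence $R:=\{\pd_p\w\mid p\in V^*\}$ equals $\{\w\pd_q\mid q\in V^*\}$, and $\w\in VR\cap RV$. We set $\cD(\w)=F/(R)$ and $\bM=(\pd_i\w\pd_j)\in M_n(F_{N-1})$. For a superpotential, $\cD(\w)$ is the \emph{Jacobian algebra} $J(\w)$.

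\subsection{Calabi-Yau Algebras}

A connected graded algebra $A$ is \emph{$3$-dimensional AS-regular} if it has global dimension 3 and $\Ext^*_A(k,A)$ is one-dimensional and concentrated in cohomological degree 3. It is \emph{$3$-dimensional Calabi-Yau} if it has a finite resolution by finitely generated projective bimodules and $\Ext^*_{A^e}(A,A^e)$ is concentrated in cohomological degree 3, where it is a shift of $A$. Calabi-Yau algebras are AS-regular (\cite[Lemma 1.2]{RRZ}).

Let $\w\neq0$ be a twisted superpotential and $A=\cD(\w)$. For a right module $X$ and a left module $Z$, let $K(X,Z)$ be the complex
$$0\to X\otimes \w\otimes Z\xrightarrow{d_3} X\otimes R\otimes Z\xrightarrow{d_2} X\otimes V\otimes Z\xrightarrow{d_1} X\otimes Z\to 0,$$
where
\begin{align*}
d_1(\xi\otimes v\otimes\zeta)&=\xi v\otimes \zeta-\xi\otimes v\zeta,\\
d_2(\xi\otimes v_1\cdots v_N\otimes\zeta)&=\textstyle\sum_i \xi v_1\cdots v_{i-1}\otimes v_i\otimes v_{i+1}\cdots v_N\zeta,\\
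d_3(\xi\otimes\w\otimes\zeta)&=\textstyle\sum_i(\xi x_i\otimes\pd_i\w\otimes\zeta-\xi\otimes\w\pd_i\otimes x_i\zeta).
\end{align*}
Let $H_i(X,Z)$ be its homology. There are long exact sequences in each variable, and $H_i(X,Z)=\Tor^A_i(X,Z)$ for $i=0,1$. Suppose that $|R|=n$. Then the differentials of $K(X,k)$ and $K(k,Z)$ are given, up to sign, by $\bM$ and the vector $(x_1,\dots,x_n)$, and $H_3(X,k)_{i+m}$ is the socle of $X$ in degree $i$.

The next lemma is known (\cite{BS}, \cite{BSW}). We recall the argument to show that it does not depend on the characteristic.

\begin{lemma}\label{lem.reg}
The algebra $A$ is 3-dimensional AS-regular if and only if $|R|=n$ and $H_2(A,k)=H_3(A,k)=0$. In this case $VR\cap RV=k\w$ and $h_A(t)=(1-nt+nt^N-t^m)^{-1}$, and $A$ is Calabi-Yau if $\w$ is a superpotential.
\end{lemma}

\begin{proof}
If $A$ is AS-regular, the minimal resolution of $k$ is self-dual, so $|R|=n$ and $|\Tor^A_3(k,k)|=1$. Since $\Tor^A_3(k,k)_m=VR\cap RV$ contains $\w$, this resolution is $K(A,k)$.

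Conversely, suppose that $|R|=n$ and that $K(A,k)$ resolves $k$. By Nakayama's lemma $K(A,A)$ resolves $A$, so $K(k,A)$ also resolves $k$. It is the dual of $K(A,k)$, so $A$ is AS-regular. The coefficient of $u\otimes x_j\otimes u'$ in $d_2(1\otimes\pd_i\w\otimes 1)$ is that of $x_iux_ju'$ in $\w$. If $\phi(\w)=\w$, it is unchanged on exchanging $(i,u)$ with $(j,u')$. Then $K(A,A)$ is self-dual and $A$ is Calabi-Yau.
\end{proof}

\begin{lemma}\label{lem.supp}
Assume $|R|=n$. Let $\xi=\sum_i\xi_i$ be a formal sum with $\xi_i\in X_i\otimes\w\otimes Z$. Let $L_i\subset X_i$ and $U_i\subset Z$ be the smallest subspaces such that $\xi_i\in L_i\otimes\w\otimes U_i$, so that $|L_i|=|U_i|$. If the component of $d_3\xi$ in $X_{i+1}\otimes R\otimes Z$ vanishes, then $L_iV\subset L_{i+1}$ and $VU_{i+1}\subset U_i$.
\end{lemma}

\begin{proof}
Both $(\pd_l\w)_l$ and $(\w\pd_l)_l$ are bases of $R$. So the vanishing says that $\xi_i$ multiplied by the $x_l$ in the factor $X$, and $\xi_{i+1}$ multiplied by the $x_l$ in the factor $Z$, span the same subspace.
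\end{proof}

\subsection{Division Algebras}

A \emph{graded division algebra} is a nonzero $\ZZ$-graded algebra $D$ in which nonzero homogeneous elements are invertible. Its graded modules are free. If $D_1\neq 0$, then $D$ is a skew Laurent polynomial ring over $D_0$, so it embeds in a division algebra. We use the graded form of a theorem of Malcolmson \cite{Ma}, proved by Kawai and S\'anchez in their treatment of gr-Sylvester rank functions.

\begin{theorem}[\cite{KS}]\label{thm.ks}
Let $A$ be a graded algebra. Let $\rho$ assign a nonnegative integer to each isomorphism class of finitely presented graded $A$-modules, in such a way that $\rho(A)=1$, $\rho(X(1))=\rho(X)$,
\begin{equation}\label{eq.syl}
\rho(X\oplus X')=\rho(X)+\rho(X'),\quad\text{and}\quad \rho(X'')\leq\rho(X)\leq\rho(X')+\rho(X'')
\end{equation}
for every exact sequence $X'\to X\to X''\to 0$. Then there is a graded homomorphism from $A$ to a graded division algebra $D$ such that $\rho(X)=\dim_D(X\otimes_AD)$.
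\end{theorem}

Here $D$ is generated by the image of $A$ as a graded division ring, so $k$ is central in $D$.

\begin{lemma}\label{lem.cd}
Let $U,W$ be finite dimensional subspaces of a division algebra, with $U\neq0$ and $|W|\geq 2$. Then $|UW|>|U|$ and $|WU|>|U|$.
\end{lemma}

\begin{proof}
Let $x,y\in W$ be independent. If $|UW|=|U|$, then $Ux=Uy$, so right multiplication by $xy^{-1}$ has an eigenvector $u\in U$. Then $u(x-cy)=0$ for some $c\in k$, which is impossible. The other side is symmetric.
\end{proof}

\section{A Criterion for Regularity}

In this section $\w$ is a twisted superpotential with $|R|=n$, and $A=\cD(\w)$.

\subsection{Nondegenerate Orbits}

Given linear maps $p_1,\dots,p_s$ from $V$ to an algebra, let $f\mapsto f(p_1,\dots,p_s)$ be the linear map on $F_s$ that sends $v_1\cdots v_s$ to $p_1(v_1)\cdots p_s(v_s)$.

\begin{definition}
A \emph{nondegenerate orbit} of $\w$ is a division algebra $\Delta$ with linear maps $p_i:V\to\Delta$ $(i\in\ZZ)$ such that the following hold for all $i$:
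\begin{enumerate}
\item $|p_i(V)|\geq 2$;
\item $f(p_{i+1},\dots,p_{i+N})=0$ for all $f\in R$;
\item $\bM(p_{i+1},\dots,p_{i+N-1})$ has rank $n-1$ over $\Delta$.
\end{enumerate}
\end{definition}

For a module $X$ with finite dimensional components, set
$$\chi_a(X)=|X_a|-(n-1)\bigl(|X_{a+1}|+\cdots+|X_{a+N-1}|\bigr)+|X_{a+N}|.$$
Counting dimensions in $K(X,k)_{a+m}$ gives
\begin{equation}\label{eq.euler}
\chi_{a+1}(X)-\chi_a(X)=\textstyle\sum_i(-1)^i|H_i(X,k)_{a+m}|.
\end{equation}
Let $\cC$ be the category of finite dimensional $A$-modules concentrated in degrees $0,\dots,N$.

\begin{definition}
A module $X$ \emph{expands} at $e$ if $|UV|>|U|$ for every nonzero subspace $U\subset X_e$. It \emph{weakly expands} at $e$ if $|UV|\geq|U|$ for every such $U$. It \emph{contracts} at $e$ if $|X_{e+1}/UV|\leq|X_e/U|$ for every subspace $U\subset X_e$.

A module $Y\in\cC$ is \emph{balanced} if it is generated in degrees $\leq 1$, has no socle in degree 0, weakly expands at 0 or at 1, and contracts at 0 or at 1.
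\end{definition}

\begin{theorem}\label{thm.crit}
The following are equivalent.
\begin{enumerate}
\item $\w$ has a nondegenerate orbit.
\item $\chi_0(Y)\leq 0$ for every balanced module $Y$.
\item $A$ is 3-dimensional AS-regular, and it is a graded subalgebra of a graded division algebra $D$ over which $\bM$ has rank $n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(3)\Rightarrow(1)\Rightarrow(2)$]
Given (3), choose $0\neq t\in D_1$ and take $\Delta=D_0$ and $p_i(v)=t^{i-1}vt^{-i}$.

Assume (1). Let $G=\bigoplus_{j\in\ZZ}G_j$ with $G_j=\Delta$, and put $vg=p_{-j}(v)g\in G_{j+1}$ for $v\in V$ and $g\in G_j$. This is an $A$-$\Delta$-bimodule. In each degree the differentials of $K(k,G)$ have ranks $1,n-1,1$. So $K(k,G)$ is exact, and hence so is $K(Y,G)$ for every finite dimensional $Y$. Let $Y$ be balanced. The degree 0 part of the subcomplex $K(Y,G_{\geq -N})$ is
$$0\to Y_0\otimes R\otimes G_{-N}\to\bigoplus_{i=0}^{N-1}Y_i\otimes V\otimes G_{-i-1}\to\bigoplus_{i=0}^NY_i\otimes G_{-i}\to 0.$$
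Its Euler characteristic over $\Delta$ is $\chi_0(Y)$, so it suffices to show that its $H_0$ and $H_2$ vanish.

A $\Delta$-linear form on $H_0$ is a family of $k$-linear maps $\varphi_i:Y_i\to\Delta$ with $\varphi_{i+1}(\eta v)=\varphi_i(\eta)p_{i+1}(v)$. Their images satisfy $I_ip_{i+1}(V)\subset I_{i+1}$. Suppose that $Y$ contracts at $e\in\{0,1\}$. Taking $U=\ker\varphi_e$ gives $|I_{e+1}|\leq|I_e|$, so $I_e=I_{e+1}=0$ by Lemma \ref{lem.cd}. Thus $I_1=0$, and then $I_0=0$. Since $Y$ is generated in degrees $\leq1$, all $\varphi_i$ vanish.

A nonzero element of $H_2$ equals $d_3\xi$ for some $\xi$ in the exact complex $K(Y,G)_0$, and $\xi_0\neq0$. Lemma \ref{lem.supp} applies for $i=0,1$. As $Y$ has no socle in degree 0, we have $L_1\neq 0$. Lemma \ref{lem.cd} gives $|U_0|>|U_1|>|U_2|$, that is, $|L_0|>|L_1|>|L_2|$. Since $L_iV\subset L_{i+1}$, the module $Y$ weakly expands neither at 0 nor at 1, a contradiction.
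\end{proof}

In the next two subsections we assume (2) and prove (3).

\subsection{A Rank Function}

Over a hereditary algebra one obtains a rank function by maximizing the Euler characteristic over all quotients of a module (see \cite{Sc}). We do the same after tilting $\cC$ at a torsion pair in the sense of \cite{HRS}, although no derived category is needed.

For $e\in\{0,1\}$, let $\cT^e\subset\cC$ consist of the modules that are generated in degrees $\leq e$ and contract at $e$. Let $\cF^e\subset\cC$ consist of the modules that have no socle in degree 0 and expand at $e$. Both classes are closed under extensions, $\cT^e$ is closed under quotients, $\cF^e$ is closed under submodules, and $\cT^e\cap\cF^e=0$.

Every $X\in\cC$ has a submodule $t^eX\in\cT^e$ with $X/t^eX\in\cF^e$. To construct it, take $U\subset X_e$ of largest dimension among the subspaces that minimize $|UV|-|U|$. Let $t^eX$ be generated by $U$ and, if $e=1$, by $\{\eta\in X_0\mid \eta V\subset U\}$.

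Call a map $f:X\to Y$ in $\cC$ \emph{$e$-dense} if $Y\in\cF^e$ and $\coker f\in\cT^e$, and set
$$\rho^e(X)=\sup\{\chi_0(Y)\mid X\to Y\text{ is $e$-dense}\}\geq 0.$$
Clearly $\rho^e(X)=0$ for $X\in\cT^e$, and $\rho^e(X)\geq\chi_0(X)$ for $X\in\cF^e$.

\begin{lemma}\label{lem.rho}
The function $\rho^e$ satisfies \eqref{eq.syl} on $\cC$, and $\rho^0=\rho^1$.
\end{lemma}

\begin{proof}
For $Y\in\cF^e$ and a submodule $I\subset Y$, let $I^e\subset Y$ be the preimage of $t^e(Y/I)$. Then $I\to I^e$ is $e$-dense and $Y/I^e\in\cF^e$.

Let $X'\to X\to X''\to0$ be exact. An $e$-dense map on $X''$ gives one on $X$, so $\rho^e(X'')\leq\rho^e(X)$. If $X\to Y$ is $e$-dense and $I$ is the image of $X'$, then $X'\to I^e$ and $X''\to Y/I^e$ are $e$-dense. Hence $\rho^e(X)\leq\rho^e(X')+\rho^e(X'')$. Additivity follows, because a direct sum of $e$-dense maps is $e$-dense.

Let $e'=1-e$ and let $f:X\to Y$ be $e$-dense. Put $\bar Y=Y/t^{e'}Y$, and let $I\subset\bar Y$ be the image of $X$. Then $t^{e'}Y\in\cT^{e'}\cap\cF^e$. Also $\bar Y/I^{e'}\in\cT^e\cap\cF^{e'}$, since it is a quotient of $\coker f$. Both modules are balanced, so $\chi_0(Y)\leq\chi_0(I^{e'})\leq\rho^{e'}(X)$.
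\end{proof}

For a module $X$ with finite dimensional components, let $\rho_a(X)$ be the value of $\rho^0$ on $(X_{\geq a}/X_{>a+N})(a)\in\cC$.

\begin{lemma}\label{lem.shift}
If $H_0(X,k)_{a+m}=H_1(X,k)_{a+m}=0$, then $\rho_a(X)=\rho_{a+1}(X)$.
\end{lemma}

\begin{proof}
We may take $a=0$. Consider the maps $g:X_{\geq1}/X_{>N}\to Y$ such that $Y$ is finite dimensional, lives in degrees $1,\dots,N$ and expands at 1, and $\coker g$ is generated in degree 1 and contracts at 1. Let $\hat Y_0$ and $\hat Y_m$ be the kernel and the cokernel of $d_2:Y_1\otimes R\to Y_N\otimes V$. Then $\hat Y=\hat Y_0\oplus Y\oplus\hat Y_m$ is an $A$-module for which $K(\hat Y,k)_m$ is exact. So $\chi_0(\hat Y)=\chi_1(\hat Y)$ by \eqref{eq.euler}.

By hypothesis $X_m$ is the cokernel of $X_1\otimes R\to X_N\otimes V$, so $g$ extends to degrees $0$ and $m$. The extension is 1-dense in degrees $0,\dots,N$. After a shift, it is 0-dense in degrees $1,\dots,m$.

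Conversely, a 1-dense map in degrees $0,\dots,N$ restricts to such a map $g$. Its target has no socle in degree 0, so its degree 0 part embeds in $\hat Y_0$. A 0-dense map in degrees $1,\dots,m$ also restricts to such a map $g$. Its target has no generators in degree $m$, so its degree $m$ part is a quotient of $\hat Y_m$. Using $\rho^0=\rho^1$, we conclude that $\rho_0(X)$ and $\rho_1(X)$ both equal the supremum of $\chi_0(\hat Y)$ over all $g$.
\end{proof}

\begin{proposition}\label{prop.D}
There is a graded homomorphism from $A$ to a graded division algebra $D$ with the following properties.
\begin{enumerate}
\item If $X$ has a finite presentation in degrees $\leq a+N$, then $\dim_D(X\otimes_AD)=\rho_a(X)$.
\item $V\to D$ is injective, and $\bM$ has rank $n-1$ over $D$. Hence $K(X,D)$ and $K(D,Z)$ are exact when $X$ and $Z$ are finite dimensional.
\item $H_2(X,D)=H_2(D,Z)=0$ for all $X$ and $Z$.
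\item $H_1(D,D)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem.shift}, $\rho(X):=\rho_a(X)$ does not depend on the choice of $a$ as in (1). It is invariant under shifts, and it satisfies \eqref{eq.syl} by Lemma \ref{lem.rho}.

We have $\rho(A)=\rho_{-N}(A)=\rho^0(k(-N))$. Let $k(-N)\to Y$ be 0-dense. Since $N\geq 2$, the module $Y$ agrees with the cokernel in degrees 0 and 1. So it both expands and contracts at 0, and $Y_0=0$. Thus the map is onto, and $\rho(A)=1$. It follows that $\rho$ is finite, and Theorem \ref{thm.ks} gives $D$.

(2) Let $0\neq v\in V$. Taking $a=1-N$ gives $\rho(A/vA)=\rho^0(X)$, where $X$ is cyclic, lives in degrees $N-1$ and $N$, and has $|X_N|=n-1$. Let $f:X\to Y$ be 0-dense. Then $\chi_0(f(X))\leq0$. Since $f(X)_0=0$ and $|f(X)_1|\leq 1$, the cokernel of $f$ weakly expands at 0, so it is balanced. Hence $\chi_0(Y)\leq 0$. Thus $\rho(A/vA)=0$, and $v$ is nonzero in $D$.

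The cokernel of $\bM:A(-N)^n\to A(-1)^n$ is $A_{\geq1}$, and $\rho(A_{\geq1})=\rho(A)=1$. So $\bM$ has rank $n-1$ over $D$. Therefore $K(k,D)$ and $K(D,k)$ are exact, and the last assertion follows by induction on dimension.

(3) We may assume that $X$ is finitely generated. Let $z\in K(X,D)$ be a homogeneous 2-cycle. For each $j$, its image in the exact complex $K(X/X_{>j},D)$ is the boundary of a unique element. So $z=d_3\xi$ for a formal sum $\xi=\sum_i\xi_i$. For large $i$, Lemma \ref{lem.supp} gives $VU_{i+1}\subset U_i$. By Lemma \ref{lem.cd}, $|U_i|$ then decreases strictly until it is zero. So the sum is finite, and $z$ is a boundary. The proof for $H_2(D,Z)$ is symmetric.

(4) The module $D$ is a direct limit of finitely presented modules. So it suffices to show that every homogeneous map $X\to D$ with $X$ finitely presented induces zero on $H_1(-,D)$. By (2) we may replace $X$ by $X_{\geq a}$ for large $a$. After a shift, $X$ is then generated in degree 0, with relations in degrees $\leq N$.

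For $Y\in\cC$, let $\tilde Y$ be the module defined by the generators and relations of $Y$ in degrees $\leq N$. The functor $Y\mapsto\tilde Y$ is left adjoint to truncation, so it is right exact. Moreover $\dim_D(\tilde Y\otimes_AD)=\rho^0(Y)$, and $X=\tilde{X'}$ for $X'=X/X_{>N}$.

Choose a 0-dense map $f:X'\to Y$ with $\chi_0(Y)=\rho^0(X')$. Since $\rho^0(\coker f)=0$, the map $X\otimes_AD\to\tilde Y\otimes_AD$ is onto. Since $\rho^0(Y)\geq\chi_0(Y)=\rho^0(X')$, it is bijective, and $\rho^0(Y)=\chi_0(Y)$. Hence $X\to D$ factors through $\tilde Y$, and it remains to prove $\Tor_1^A(\tilde Y,D)=0$.

Write $Y=P/\Omega$, where $P$ is a finite direct sum of copies of $A/A_{>N}$, so that $\tilde P$ is free. Let $\Omega\to\Omega'$ be 0-dense. The pushout $Y'$ of $P$ and $\Omega'$ over $\Omega$ is an extension of $Y$ by $\Omega'$, so $P\to Y'$ is 0-dense. Thus $\chi_0(\Omega')+\chi_0(Y)\leq\rho^0(P)$, and therefore $\rho^0(\Omega)\leq\rho^0(P)-\rho^0(Y)$. So the first map in the exact sequence
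$$\tilde\Omega\otimes_AD\to\tilde P\otimes_AD\to\tilde Y\otimes_AD\to0$$
is injective. This gives $\Tor_1^A(\tilde Y,D)=0$.
\end{proof}

\subsection{Regularity and Embedding}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{thm.crit}]
Let $D$ be as in Proposition \ref{prop.D}, let $\fp$ be the kernel of $A\to D$, and let $\bar A=A/\fp$. We prove by induction on $d$ that
$$H_2(A,k)_d=H_3(A,k)_d=0,\qquad \chi_{d-N}(A)=1,\qquad \fp_d=0.$$
By Lemma \ref{lem.reg} this gives (3). The case $d=0$ is clear. Let $d\geq1$ and put $a=d-m$.

Since $a+2\leq d-1$, the induction hypothesis and Lemma \ref{lem.cd} show that $A$ expands at $a$ and at $a+1$. The first fact gives $H_3(A,k)_d=0$. The second, together with \eqref{eq.euler}, gives
$$1+|H_2(A,k)_d|=\chi_{a+1}(A)\leq\rho_{a+1}(A)=1.$$
This proves the first two assertions.

Suppose that $\fp_d\neq0$. Then $H_1(\bar A,\bar A)=\fp/\fp^2$ is nonzero in degree $d$. Consider the bimodule $E=D/\bar A$. By Proposition \ref{prop.D}, we have $H_2(E,D)=H_1(D,D)=0$, so $H_1(\bar A,D)=0$. We also have $H_2(D,E)=0$. The long exact sequences therefore give surjections
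$$H_3(E,E)\to H_2(\bar A,E)\to H_1(\bar A,\bar A).$$
So there is a nonzero finite sum $\xi=\sum_j\xi_j$ with $\xi_j\in E_j\otimes\w\otimes E_{a-j}$ and $d_3\xi=0$. Let $i$ be the largest index with $\xi_i\neq 0$.

By Lemma \ref{lem.supp}, $L_iV=0$, so $H_3(E,k)_{i+m}\neq0$. Since $K(D,k)$ is exact, $H_3(E,k)\cong H_2(\bar A,k)$. In degrees $\leq d$, the group $H_2(\bar A,k)$ involves only $\bar A_{<d}=A_{<d}$, so it equals $H_2(A,k)=0$. Hence $i+m>d$, that is, $a-i<0$.

By the same lemma, $VU_{j+1}\subset U_j$ for all $j$, so $A_sU_i=0$ for large $s$. Lift a nonzero element of $U_i$ to $q\in D_{a-i}$. Then $\bar A_sq\subset\bar A_{s+a-i}$, so $|\bar A_s|\leq|\bar A_{s+a-i}|$. But $|\bar A_s|$ is strictly increasing in $s\geq0$ by Lemma \ref{lem.cd}. This contradiction shows that $\fp_d=0$.
\end{proof}

\begin{example}
Let $\w\in V^{\otimes 3}$ be alternating with $|R|=n$, and suppose that $\bM(p)$ has rank $n-1$ for some $p\in V^*$. The constant sequence at the generic point of $V^*$ is a nondegenerate orbit. So $J(\w)$ is a 3-dimensional Calabi-Yau domain, whatever $n$ is. Exterior 3-forms with $n\leq 7$ are treated in \cite{DT}.
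\end{example}

\section{Classification of Calabi-Yau Superpotentials in Two Variables}

In this section $n=2$ and $\w$ is a nonzero twisted superpotential. We study the condition
\begin{equation}\label{eq.gen}
\pd_p\w\pd_q\neq0\quad\text{for all nonzero }p,q\in V^*.
\end{equation}
It implies $|R|=2$. For $m=4$ it corresponds to the nondegeneracy condition of \cite{ATV} used in \cite{MU}.

\subsection{Factorizations}

\begin{lemma}\label{lem.irr}
If \eqref{eq.gen} holds, then $\pd_p\w$ is irreducible for every $p\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\pd_p\w=ab$ with $a,b$ of positive degree and $\deg b$ minimal. By \eqref{eq.cyc}, $\w\pd_q=ab$ for $q=p\sigma$. Hence $(\pd_pa)b=\pd_p\w\pd_q=a(b\pd_q)$, and this is nonzero. Comparing tensor factors gives $b=v(b\pd_q)$ for some $v\in V$. By minimality $\deg b=1$. Then $\pd_p\w\pd_{q'}=0$ for a nonzero $q'$ with $q'(b)=0$, a contradiction.
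\end{proof}

\begin{lemma}\label{lem.two}
Assume \eqref{eq.gen}. If $\beta\in F_e$ and $\gamma\in F_t$ with $1\leq e,t\leq N-1$ and $e+t\leq m$, then $\w\notin\beta F+F\gamma$.
\end{lemma}

\begin{proof}
Take a counterexample $\w=\beta\gamma'+\beta'\gamma$ with $e+t$ minimal. By Lemma \ref{lem.irr}, no nonzero element of $R$ lies in $\beta F$ or in $F\gamma$. Hence $\w\notin\beta F$, and $\pd_p\beta\neq0$ and $\gamma\pd_q\neq0$ for all nonzero $p,q$. In particular $e,t\geq2$. By minimality, $\beta$ and $\gamma$ are irreducible.

(Case 1) Let $e+t=m$. Then $U=k\beta+k\beta'\subset F_e$ has dimension 2. Each nonzero element of $U$ can take the place of $\beta$, so it is irreducible. From $\w\in UF$ we get $R\subset UF$, and so $\w\in VUF$. Hence the smallest subspace $U'\subset F_{e+1}$ with $\w\in U'F$ lies in $UV\cap VU$. By Lemma \ref{lem.irr}, $|U'|\geq2$. So $U'$ contains a nonzero element $uv$ with $u\in U$ and $v\in V$. As $uv\in VU$, the space $U$ contains the nonzero reducible element $(\pd_pu)v$ for some $p$. This is a contradiction.

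(Case 2) Let $e+t\leq N$. For $p\neq0$ and $q=p\sigma$, equation \eqref{eq.cyc} shows that $(\pd_p\beta)\gamma'$ and $\beta'(\gamma\pd_q)$ have the same image in
$$(F_e/k\beta)\otimes F_{N-e-t}\otimes(F_t/k\gamma).$$
The map $V\to F_t/k\gamma$ given by $v\mapsto v(\gamma\pd_q)$ is injective, since $\gamma$ is irreducible. The image of $\beta'$ in $(F_e/k\beta)\otimes F_{N-e-t}\otimes V$ is nonzero, since $\w\notin\beta F$. It follows that the first tensor factors of this image lie in the image of $(\pd_p\beta)V$, for every $p\neq 0$.

So there is $\theta\in F_e\setminus k\beta$ such that, for every $p\neq0$, the pencil $k\theta+k\beta$ contains a nonzero element of $(\pd_p\beta)V$. Three pairwise independent choices of $p$ give three pairwise independent tensors of rank one in this pencil, viewed in $F_{e-1}\otimes V$. The $2\times2$ minors are quadratic forms on the pencil, so they vanish identically. Thus $\beta$ has rank one and is reducible, a contradiction.
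\end{proof}

\begin{proposition}\label{prop.bal}
If \eqref{eq.gen} holds, then $\chi_0(Y)\leq0$ for every balanced module $Y$.
\end{proposition}

\begin{proof}
We use induction on $|Y_1|$. If $Y_1=0$, then $Y=0$. Otherwise, for $0\neq\xi\in Y_1$, let $Z=Z(\xi)$ be the submodule generated by $\xi$ and $\{\eta\in Y_0\mid\eta V\subset k\xi\}$. Put $s_i=|Z_i|$. Then $s_1=1$ and $s_0,s_2\leq2$. It suffices to prove the following two claims.

\medskip\noindent\emph{Claim 1. We can choose $\xi$ so that $Y/Z$ is balanced and $(s_0,s_2)\neq(0,2),(2,0)$.}

Let $Y$ weakly expand at $e$ and contract at $e'$, where $e,e'\in\{0,1\}$. For any $\xi$, the module $Y/Z$ is generated in degrees $\leq1$, has no socle in degree 0, and contracts at $e'$. So we need only ensure that it weakly expands at $e$. We use the following fact: if $0\neq U\subset Y_i$ and $|UV|\leq|U|$, then $|\eta V|\leq 1$ for some $0\neq\eta\in U$. Indeed, some member of the pencil of maps $U\to UV$ has a kernel.

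Suppose first that $|\eta V|=1$ for some $\eta\in Y_e$. Let $\xi$ span $\eta V$ if $e=0$, and let $\xi=\eta$ if $e=1$. Then $s_e=s_{e+1}=1$, so $Y/Z$ weakly expands at $e$.

If there is no such $\eta$, then $Y$ expands at $e$ by the fact above. As $Y_1\neq0$, this forces $e'=1-e$. If $e=0$, then $|Y_2|\leq|Y_1|$, so we can choose $\xi$ with $s_2\leq1$; here $s_0=0$. If $e=1$, then $|Y_1|\leq|Y_0|$, so we can choose $\xi$ with $s_0\geq1$; here $s_2=2$. In both cases $s_{e+1}-s_e=1$, so $Y/Z$ weakly expands at $e$.

\medskip\noindent\emph{Claim 2. If $(s_0,s_2)\neq(0,2),(2,0)$, then $\chi_0(Z)\leq0$.}

Let $I\subset F$ be the right ideal generated by the elements of degree $\leq N-1$ that annihilate $\xi$. It is free on homogeneous elements $\beta_1,\dots,\beta_g$ with $1\leq\deg\beta_1\leq\dots\leq\deg\beta_g\leq N-1$. A free $F$-module on one generator of degree $1,\dots,N$ has $\chi_0=1$. Hence $\chi_0(Z)=s_0+1-g$.

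If $s_0=0$, then $s_2\leq1$, so $g\geq1$.

If $s_0\geq 1$, each $0\neq\eta\in Z_0$ defines a nonzero $p\in V^*$ by $\eta v=p(v)\xi$. Since $\eta R=0$, we have $\pd_p\w\pd_j\in I$ for $j=1,2$. So $\pd_p\w\in IV$, and $g\geq2$ by Lemma \ref{lem.irr}.

Finally, suppose that $s_0=2$ and $g=2$. Then every nonzero $p$ occurs, so $R\subset I$ and $\w=\beta_1\gamma_1+\beta_2\gamma_2$ for some homogeneous $\gamma_1,\gamma_2$. Since $s_2\neq0$, we have $\deg\beta_2\geq2$. Then $\w\in\beta_1F+F\gamma_2$ contradicts Lemma \ref{lem.two}. So $g\geq3$ when $s_0=2$.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm.main}
Let $\dim V=2$ and $m\geq3$, and let $0\neq\w\in V^{\otimes m}$ be a twisted superpotential. The following are equivalent.
\begin{enumerate}
\item $\cD(\w)$ is 3-dimensional AS-regular.
\item $\cD(\w)$ is a domain.
\item $\cD(\w)$ embeds in a division algebra.
\item $\pd_p\w\pd_q\neq0$ for all nonzero $p,q\in V^*$.
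\item There is no basis $x,y$ of $V$ in which
\begin{enumerate}
\item[(I)] no word occurring in $\w$ contains $y^2$, or
\item[(II)] $\w=x^m+y^m$.
\end{enumerate}
\end{enumerate}
If $\w$ is a superpotential, these conditions hold if and only if $J(\w)$ is 3-dimensional Calabi-Yau.
\end{theorem}

\begin{proof}
Proposition \ref{prop.bal} and Theorem \ref{thm.crit} show that (4) implies (1) and (3). Clearly (3) implies (2). The last sentence follows from Lemma \ref{lem.reg} and the fact that Calabi-Yau algebras are AS-regular.

If $|R|=1$, then $\w=vr=rv'$ with $v,v'\in V$ and $r\in R$. This forces $\w\in kv^m$ and $R=kv^N$, and all five conditions fail. So we assume $|R|=2$ from now on.

$(5)\Rightarrow(4)$. If (4) fails, then by \eqref{eq.cyc} there are nonzero $p,q$ such that $q\otimes p$ annihilates the first two tensor factors of $\w$. If it annihilates $\w$ in positions $i,i+1\leq N$, it does the same for $R=\{\w\pd_{q'}\mid q'\in V^*\}$. It then annihilates $\w\in VR$ in positions $i+1,i+2$. So it annihilates $\w$ in any two adjacent positions. If $p$ and $q$ are proportional, we are in case (I). Otherwise, in a suitable basis, no word of $\w$ contains $xy$. Then $\pd_x\w\in kx^N$ and $\w\pd_y\in ky^N$, so $R=kx^N+ky^N$. Hence $\w\in VR\cap RV=kx^m+ky^m$, and rescaling $x$ and $y$ gives case (II).

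$(2)\Rightarrow(5)$. In both cases $R$ contains a nonzero element of $xF$, namely $\pd_y\w$ in case (I) and $x^N$ in case (II). Its two factors have degree less than $N$, so they are nonzero in $\cD(\w)$.

$(1)\Rightarrow(5)$. We use Lemma \ref{lem.reg}. In case (II), $|VR\cap RV|=2$, so (1) fails. In case (I), let $p\in V^*$ satisfy $p(x)=0$ and $p(y)=1$. Since $\sigma^{\otimes m}(\w)=\w$, both $p\otimes p$ and $p\sigma\otimes p\sigma$ annihilate $\w$ in any two adjacent positions.

If $p$ and $p\sigma$ are independent, then only the two alternating words occur in $\w$, in the basis dual to $p,p\sigma$. So $R$ is spanned by the two alternating words of length $N$, and again $|VR\cap RV|=2$.

If they are proportional, then $r=\pd_y\w$ is a multiple of $\w\pd_y$. So $r=xhx$ with $0\neq h\in F_{N-2}$. In $K(A,k)$, where $A=\cD(\w)$, we have
$$d_2(xh\otimes r)=xhxh\otimes x=rh\otimes x=0.$$
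Suppose that $xh\otimes r=d_3(a\otimes\w)=ax\otimes\pd_x\w+ay\otimes r$ with $a\in A_{N-2}$. Then $ax=0$ in $A_{N-1}=F_{N-1}$. So $a=0$ and $xh=0$, which is false. Thus $H_2(A,k)\neq0$, and (1) fails.
\end{proof}

Every 3-dimensional AS-regular algebra is $\cD(\w)$ for a twisted superpotential $\w$ (\cite{BM}, \cite{DV}). This gives the following analogue of Zhang's theorem \cite{Z} in dimension 2.

\begin{corollary}
Every 3-dimensional AS-regular algebra with two generators of degree 1 is a domain and embeds in a division algebra.
\end{corollary}

\begin{corollary}\label{cor.open}
Let $\dim V=2$. A superpotential $\w\in V^{\otimes m}$ is Calabi-Yau if and only if the four entries of $\bM$ either are linearly independent, or satisfy a single linear relation whose $2\times2$ coefficient matrix is invertible. These superpotentials form a Zariski open set. Its $\GL(V)$-orbits correspond bijectively to the isomorphism classes of 3-dimensional graded Calabi-Yau algebras with two generators and relations of degree $m-1$.
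\end{corollary}

\begin{proof}
Condition (4) of Theorem \ref{thm.main} says that no linear relation among the entries of $\bM$ has a coefficient matrix of rank one, and every 2-dimensional space of $2\times2$ matrices contains a matrix of rank one. The condition is open because $(p,q)$ ranges over $\mathbb P^1\times\mathbb P^1$. Finally, the algebra determines $k\w=VR\cap RV$ up to the action of $\GL(V)$, and scalar multiples of $\w$ lie in one orbit.
\end{proof}

\begin{example}
The superpotentials of type (I) are the linear combinations of the orbit sums, under rotation, of the words with no two cyclically adjacent letters $y$. In low degrees these words are as follows.
$$\begin{array}{|c|l|}\hline
m&\text{words, up to rotation}\\ \hline
4&x^4,\ x^3y,\ (xy)^2\\
5&x^5,\ x^4y,\ x^2yxy\\
6&x^6,\ x^5y,\ x^3yxy,\ (x^2y)^2,\ (xy)^3\\ \hline
\end{array}$$
For $m=4$, type (I) gives the first four exceptional algebras of \cite{MU}, and type (II) gives the fifth. On the other hand, $x^m+y^m+(x+y)^m$ satisfies (4) for all $m\geq4$, so it is Calabi-Yau in every characteristic.
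\end{example}

\section{Superpotentials in More Variables}

We now place arbitrary homogeneous algebras inside Jacobian algebras. Write $\cyc=\sum_{i=0}^{m-1}\phi^i$. Let
$$B=k\langle a_1,\dots,a_g\rangle/(r_1,\dots,r_s),$$
where $s\geq1$ and the $r_j$ are linearly independent and homogeneous of the same degree $d\geq2$. Choose $\ell\geq4$ and distinct words $c_1,\dots,c_g$ of length $\ell$ of the form $x^2yuy$, where $u$ is a word in $x,y$ that does not contain $x^2$. Put $N=d\ell$ and
$$\w_B=\cyc\Bigl(x^{N-\ell+1}y^\ell+\sum_{j=1}^sz_j\,r_j(c_1,\dots,c_g)\Bigr).$$
This is a superpotential in the $n=s+2$ variables $x,y,z_1,\dots,z_s$.

\begin{proposition}\label{prop.emb}
The map $a_i\mapsto c_i$ embeds $B$ in $J(\w_B)$. The algebra $J(\w_B)$ is 3-dimensional Calabi-Yau if and only if $h_B(t)=(1-gt+st^d)^{-1}$.
\end{proposition}

\begin{proof}
Write $\w=\w_B$ and $A=J(\w)$. Order words first by length, then by the number of letters $x,y$, and then lexicographically with $x>y>z_1>\dots>z_s$. The leading words of $\pd_x\w$ and $\pd_y\w$ are $x^{N-\ell}y^\ell$ and $x^{N-\ell+1}y^{\ell-1}$. Their only overlap is $x^{N-\ell+1}y^\ell$. It is resolved by the identity $\sum_vv(\pd_v\w)=\sum_v(\pd_v\w)v$, where $v$ runs over the variables, since all other words in this identity are smaller. The remaining relations are $\pd_{z_j}\w=r_j(c_1,\dots,c_g)$. In particular $|R|=n$.

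A product of at least two of the $c_i$ begins with $x^2$, ends with $y$, contains $yx$, and contains neither $x^3$ nor $y^{\ell-1}$. So it has no overlap or inclusion with the two leading words above. Moreover $x^2$ occurs in it only at the start of a factor. So overlaps and inclusions between two such products respect the factors.

Take a reduced Gr\"obner basis of $B$ for the induced order, and evaluate it at the $c_i$. By the diamond lemma \cite{Be}, these elements together with $\pd_x\w$ and $\pd_y\w$ form a Gr\"obner basis of $A$. Hence $B$ embeds in $A$. The Anick chains \cite{An2} of $A$ beyond the generators are the two leading words, their overlap, and the corresponding chains of $B$. Therefore
$$h_A(t)^{-1}=1-nt+2t^N-t^m+\bigl(h_B(t^\ell)^{-1}-1+gt^\ell\bigr).$$
This equals $1-nt+nt^N-t^m$ exactly when $h_B(t)=(1-gt+st^d)^{-1}$.

No leading word involves $z_1$, so right multiplication by $z_1$ is injective and $H_3(A,k)=0$. Hence $H_2(A,k)=0$ if and only if $h_A(t)^{-1}=1-nt+nt^N-t^m$. Now apply Lemma \ref{lem.reg}.
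\end{proof}

The next example varies a device of Anick \cite{An1} and of Fr\"oberg, Gulliksen and L\"ofwall \cite{FGL} for producing families with infinitely many Hilbert series.

\begin{lemma}\label{lem.fam}
For $q,c\in k^\times$, let
$$B_{q,c}=k\langle a,b,\theta,\pi\rangle/\bigl(a\theta b-q\,b\theta a,\ (a-cb)\pi(a-b)\bigr).$$
Then $h_{B_{q,c}}(t)=(1-4t+2t^3)^{-1}$ if and only if $cq^j\neq1$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Put $u=a-cb$, $v=a-b$ and $S=k\langle a,b\rangle/(ab-qba)$. The \emph{shape} of a word is obtained by replacing each $a$ and $b$ by $*$. The algebra $B_{q,c}$ is graded by shapes. In a given shape, group the stars into maximal blocks $*\theta*\cdots\theta*$.

Modulo the first relation, the component of this shape is the tensor product of one space $S_j$ for each block with $j$ stars. At each subword $*\pi*$, the second relation kills $S_{j-1}u\otimes vS_{j'-1}$ in the two adjacent factors. Choose a basis of each $S_j$ adapted to the hyperplanes $vS_{j-1}$ and $S_{j-1}u$. This shows that the dimension of the component depends only on whether the two hyperplanes coincide, for those blocks that are preceded by $*\pi$ and followed by $\pi*$.

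The same description applies to the monomial algebra with relations $a\theta b$ and $a\pi b$, with $S=k\langle a,b\rangle/(ab)$, $u=a$ and $v=b$. There the hyperplanes never coincide. The two relations have no overlaps, so the Hilbert series is $(1-4t+2t^3)^{-1}$.

Thus $B_{q,c}$ has this series if its hyperplanes never coincide. Suppose that they coincide for some least $j$. Among the shapes of length $\leq 2j+3$, only $*\pi(*\theta\cdots\theta*)\pi*$ with $j$ stars in the middle is affected. Its component has dimension $4+|vS_{j-1}\cap S_{j-1}u|$, which goes up by one. So the series is different.

Finally, $S/vS$ has basis $b^j$ $(j\geq0)$, and $b^ju\equiv(q^{-j}-c)b^{j+1}$ modulo $vS$. So the hyperplanes in $S_{j+1}$ coincide if and only if $cq^j=1$.
\end{proof}

\begin{theorem}\label{thm.neg}
\begin{enumerate}
\item For every $n\geq3$, there is a superpotential in $n$ variables whose Jacobian algebra is 3-dimensional Calabi-Yau and is not a domain.
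\item For every $n\geq4$, there is an $m$ such that the Calabi-Yau superpotentials of degree $m$ in $n$ variables do not form a constructible subset of the space of superpotentials.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{prop.emb} to the algebra $B$ with generators $a_j,b_j$ and relations $a_jb_j$, for $1\leq j\leq n-2$. These relations have no overlaps, so $B$ has the required Hilbert series.

(2) Let $B$ be the free product of $B_{q,c}$ with $n-4$ copies of $k\langle e_1,e_2,e_3\rangle/(e_1e_2e_3)$. The superpotential $\w_B$ depends polynomially on $(q,c)\in(k^\times)^2$. By Proposition \ref{prop.emb} and Lemma \ref{lem.fam}, it fails to be Calabi-Yau exactly on the union of the curves $cq^j=1$ $(j\geq0)$. This union is dense. Its complement is also dense, because for each root of unity $q$ only finitely many values of $c$ are excluded. Two disjoint dense subsets of an irreducible variety cannot both be constructible.
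\end{proof}

\end{document}
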